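\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\LD}{\mathsf{LD}}
\newcommand{\Wall}{\mathsf{Wall}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theoremalph}{Theorem}
\renewcommand{\thetheoremalph}{\Alph{theoremalph}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Small quadrilaterals and thin triangles]{A sufficient condition for small quadrilaterals involving thin triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Schmidt asked whether any $n$ points in the unit square include four whose convex hull has area $o(1/n)$. We give a partial answer. The answer is positive whenever the points span a fixed proportion of the expected number of short, thin triangles, at unboundedly many levels of thinness, and these triangles are not concentrated on few points and directions. For homogeneous point sets the last requirement can be dropped. Both results follow from a Carleson-type packing estimate for empty tubes, which holds for convex hulls of any fixed number of points. We do not know whether the condition on triangles is always satisfied, so the general problem remains open.
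\end{abstract}

\maketitle

\section{Introduction}

Let $P\subset[0,1]^2$ be a set of $n$ points. For $3\le k\le n$ put
\begin{equation*}
\Delta_k(P)=\min\big\{|\conv\tau|\ :\ \tau\subset P,\ \#\tau=k\big\},
\end{equation*}
where $|\cdot|$ denotes area, and let $\Delta_k(n)$ be the supremum of $\Delta_k(P)$ over all such $P$. Cutting the square into parallel strips shows that $\Delta_k(n)\le C_k/n$. This paper is about improving that bound when $k=4$. We first recall what is known, and then define the statistic of triples in terms of which our results are stated.

\subsection{Triangles and quadrilaterals}
Estimating $\Delta_3(n)$ is Heilbronn's triangle problem. The first improvement on the trivial bound is due to Roth.

\begin{theoremalph}[\cite{Roth51}]\label{thm:roth}
We have $\Delta_3(n)=o(1/n)$.
\end{theoremalph}

Schmidt \cite{Schmidt} gained a factor $(\log n)^{1/2}$ by packing the empty strips determined by pairs of points. Power savings were obtained by Roth \cite{Roth72} and by Koml\'os, Pintz and Szemer\'edi \cite{KPS}. Cohen, Pohoata and Zakharov \cite{CPZ1,CPZ2} reached $\Delta_3(n)\le n^{-7/6+o(1)}$, and Pohoata \cite{Pohoata} recently showed that the exponent in the underlying minimal distance problem is sharp. In the other direction, $\Delta_3(n)\ge cn^{-2+c}$ for some $c>0$, see \cite{OpenAI}.

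Much less is known for four points. Schmidt \cite{Schmidt} proved $\Delta_4(n)\ge cn^{-3/2}$, and lower bounds for all $k$ can be found in \cite{BHL,Lefmann}. The question whether
\begin{equation}\label{eq:schmidt}
\Delta_4(n)=o(1/n)
\end{equation}
also goes back to Schmidt, see \cite[Section 11.2]{BMP} for this circle of problems. As far as we know, only the constant in the trivial upper bound has been improved.

The closest earlier result we are aware of is due to Solan, Solomon and Weiss, who answered a related question of Gowers.

\begin{theoremalph}[\cite{SSW}]\label{thm:SSW}
Let $\delta>0$ be small. If $P$ meets every convex subset of $[0,1]^2$ of area $\delta$, then some convex set of area $\delta$ contains at least $c\log\log(1/\delta)$ points of $P$.
\end{theoremalph}

The hypothesis here excludes empty convex sets of large area altogether. In \eqref{eq:schmidt} such sets may be present, and the difficulty is to show that there cannot be too many of them.

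\subsection{Thin sets}
Fix $k\ge3$. For each $k$-element set $\tau\subset P$ choose a narrowest closed strip containing $\tau$. Its width, and its direction in $[0,\pi)$, will be called the width and the direction of $\tau$. Given $n^{-1/2}\le\ell\le1$ and $0<a\le1$, we say that $\tau$ is \emph{$(\ell,a)$-thin} if
\begin{equation*}
\diam\tau\le\ell\qquad\text{and}\qquad \operatorname{width}(\tau)\le\frac{a}{n\ell}.
\end{equation*}
The convex hull of such a set has area at most $a/n$. For $n$ independent uniform points, the expected number of $(\ell,a)$-thin triples is of order $a\ell^2n^2$.

We count thin sets in a way that ignores concentration on a few points and directions. Let $q=\lceil\sqrt n\rceil$ and divide $[0,\pi)$ into $4q$ arcs of equal length. For $p\in P$ and one of these arcs $I$, let $T_k(p,I;\ell,a)$ be the number of $(\ell,a)$-thin $k$-element sets which contain $p$ and have direction in $I$. We define
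\begin{equation}\label{eq:def t}
t_k(P;\ell,a)=\frac1{4qn}\sum_{p,I}\min\bigg\{1,\ \frac{T_k(p,I;\ell,a)}{a\ell^2\sqrt n}\bigg\}.
\end{equation}
For every $k$, the denominator is the order of the count that one expects for random \emph{triples}. We call $a$ dyadic if $a=2^{-j}$ for an integer $j\ge0$. Our main result holds for arbitrary point sets.

\begin{theorem}\label{thm:main}
Let $k\ge3$, $\varepsilon,\eta\in(0,1]$ and $n^{-1/2}\le\ell\le1$. Suppose that $P\subset[0,1]^2$ has $n$ points and $\Delta_{k+1}(P)>\varepsilon/n$. Then
\begin{equation*}
\#\big\{a\in[\ell,1]\text{ dyadic}\ :\ t_k(P;\ell,a)\ge\eta\big\}\le\exp\big(C_k\,\eta^{-4}\varepsilon^{-6}\big).
\end{equation*}
\end{theorem}

Taking $k=3$ gives a sufficient condition for the conclusion of \eqref{eq:schmidt}.

\begin{cor}\label{cor:quadrilaterals}
If $t_3(P;\ell,a)\ge\eta$ for $m\ge2$ dyadic values of $a\in[\ell,1]$, then
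\begin{equation*}
\Delta_4(P)\le\frac{C}{\eta^{2/3}(\log m)^{1/6}}\cdot\frac1n.
\end{equation*}
In particular, let $P_n\subset[0,1]^2$ have $n$ points, and suppose that for some $\ell_n\to0$ with $\ell_n\ge n^{-1/2}$ we have
\begin{equation}\label{eq:nondegenerate}
\limsup_{j\to\infty}\ \liminf_{n\to\infty}\ t_3(P_n;\ell_n,2^{-j})>0.
\end{equation}
Then $\Delta_4(P_n)=o(1/n)$.
\end{cor}

This is not a consequence of the pigeonhole principle. The hypothesis provides only about $\eta a\ell^2n^2$ thin triangles. For small $a$ this is far below the number of pairs at distance at most $\ell$, so counting does not force two of the triangles to share an edge.

For well distributed sets no truncation is needed. We say that $P$ is \emph{$M$-homogeneous} if it meets every closed axis-parallel square of side $Mn^{-1/2}$ contained in $[0,1]^2$. Assumptions of this kind appear in \cite{CPZ1}, and in Beck's work \cite{Beck} on three points in a narrow strip (see \cite{MS} for recent work on that problem). Unlike the hypothesis of Theorem \ref{thm:SSW}, homogeneity allows long, narrow empty sets of large area.

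\begin{theorem}\label{thm:homogeneous}
In the setting of Theorem \ref{thm:main}, suppose in addition that $P$ is $M$-homogeneous for some $M\ge1$. Then there are at most $\exp(C_kM^8\eta^{-1}\varepsilon^{-6})$ dyadic $a\in[\sqrt\ell,1]$ for which $P$ has at least $\eta a\ell^2n^2$ subsets of size $k$ that are $(\ell,a)$-thin.
\end{theorem}

These results do not settle \eqref{eq:schmidt}, because we have not been able to verify \eqref{eq:nondegenerate} for all point sets. They show that a counterexample would already have to be degenerate at the level of triples: for every $\ell$, it would have $t_3(P;\ell,a)<\eta$ for all but boundedly many dyadic $a\in[\ell,1]$.

\section{Sketch of the proof}\label{sec:sketch}

Suppose that $\Delta_{k+1}(P)>\varepsilon/n$. In Section \ref{sec:needles} we observe that an $(\ell,a)$-thin set sits at the center of a long parallelogram containing no other point of $P$. We call it a \emph{needle}. Its length is about $\varepsilon\ell/a$, while its width is about $\varepsilon/(n\ell)$ and does not depend on $a$. As a result, every $a$ with $t_k(P;\ell,a)\ge\eta$ contributes at least a fixed amount to the total area of the needles. It is therefore enough to bound this total area. That is the content of the Main Lemma, which we state in Section \ref{sec:main} and use there to prove both theorems.

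The needles are divided into two families. A needle belongs to $\Wall$ if some nearby parallel column is well populated by $P$, and to $\LD$ (``low density'') otherwise. In Section \ref{sec:LD} we show that, for each length, the needles from $\LD$ have small area. This is a variance estimate of the kind introduced by Roth \cite{Roth72}, see also \cite{CPZ1}.

The variance estimate treats one length at a time. To bound the area of $\Wall$ for all lengths at once, we use two geometric facts. First, no needle contains the center of another one of similar slope, so nearly parallel needles pack well (Lemma \ref{lem:parallel}). Second, a needle crossing another one at a larger angle must pass through its column, and leaves there a gap whose size determines the angle. A set of positive density is porous at only boundedly many scales around a typical point, and so only boundedly many dyadic angles can occur (Section \ref{sec:good}). In Section \ref{sec:wall} we combine the two facts by means of C\'ordoba's $L^2$ argument \cite{Cordoba}.

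\subsection*{Notation}
The letters $c,C$ denote positive constants depending only on $k$, which may change from line to line. We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for $A\lesssim B\lesssim A$. The coordinates of $z\in\R^2$ are $(x_z,y_z)$, and $y_z$ is called the height of $z$. Slopes are measured from the vertical: the line $x=s+\theta y$ has slope $\theta$. A direction is \emph{steep} if it lies in $[\pi/4,3\pi/4]$, that is, if its slope satisfies $|\theta|\le1$. For subsets of $\R$, the symbol $|\cdot|$ denotes length.

\section{Needles}\label{sec:needles}

For the rest of the paper we fix $k,\varepsilon,\ell$ and $P$ as in Theorem \ref{thm:main}, and we set
\begin{equation*}
\Delta=\frac\varepsilon n,\qquad W=\frac{\Delta}{16\ell}.
\end{equation*}
Since $\ell\ge n^{-1/2}$, we have $16W\le n^{-1/2}\le\ell$. A compact convex set of area at most $\Delta$ contains at most $k$ points of $P$. Cutting an arbitrary compact convex set $E$ by parallel lines, we get
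\begin{equation}\label{eq:upper density}
\#(P\cap E)\le k\Big(\frac{|E|}{\Delta}+1\Big).
\end{equation}

A \emph{needle} $N$ is given by a $k$-element set $\tau_N\subset P$, a center $p_N\in\tau_N$, a slope $\theta_N\in[-1,1]$ and a length $L_N\ge2\ell$, subject to the following condition. Write $p_N=(x_N,y_N)$ and
\begin{equation*}
d_N(z)=x_z-x_N-\theta_N(y_z-y_N).
\end{equation*}
We require that
\begin{equation}\label{eq:needle condition}
|y_z-y_N|\le\ell\quad\text{and}\quad|d_N(z)|\le\frac{2W\ell}{L_N}\qquad\text{for all }z\in\tau_N.
\end{equation}
The letter $N$ also denotes the parallelogram
\begin{equation*}
N=\{z\ :\ |y_z-y_N|\le L_N,\ |d_N(z)|\le W\},\qquad|N|=4WL_N.
\end{equation*}
The line $d_N=0$ is the axis of $N$. A family of needles is \emph{admissible} if its members have distinct sets $\tau_N$.

For $a\le\varepsilon/32$ put
\begin{equation*}
L_a=\frac{\varepsilon\ell}{16a},\qquad\text{so that}\qquad\frac{W\ell}{L_a}=\frac a{n\ell}.
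\end{equation*}
If $\tau$ is $(\ell,a)$-thin and has a steep direction, then \eqref{eq:needle condition} holds with length $L_a$, with the slope of that direction, and with any point of $\tau$ as the center.

\begin{lemma}\label{lem:empty}
Let $N,N'$ be needles.
\begin{itemize}
\item[(a)] $P\cap N=\tau_N$.
\item[(b)] If $\tau_N\ne\tau_{N'}$ and $|\theta_N-\theta_{N'}|\le W/\ell$, then $p_N\notin N'$.
\end{itemize}
\end{lemma}

\begin{proof}
We work in the area preserving coordinates $(d_N(z),y_z-y_N)$. Put $\omega=W\ell/L_N$, so that $\tau_N\subset R:=[-2\omega,2\omega]\times[-\ell,\ell]\subset N$. For $z\in N$, the set $\tau_N\cup\{z\}$ is contained in the Minkowski sum of $R$ and the segment $[0,z]$. The area of this sum is at most
\begin{equation*}
8\omega\ell+4\omega L_N+2\ell W\le10W\ell<\Delta.
\end{equation*}
Hence $z$ cannot belong to $P\setminus\tau_N$, which proves (a).

Suppose that (b) fails. By (a) we have $p_N\in\tau_{N'}$. Then \eqref{eq:needle condition} and the bound on the slopes show that every $z\in\tau_N\cup\tau_{N'}$ satisfies
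\begin{equation*}
|y_z-y_N|\le2\ell,\qquad|x_z-x_N-\theta_{N'}(y_z-y_N)|\le2W.
\end{equation*}
This parallelogram has area $16W\ell=\Delta$ and contains at least $k+1$ points of $P$, a contradiction.
\end{proof}

Part (b) yields a packing estimate for nearly parallel needles of arbitrary lengths.

\begin{lemma}\label{lem:parallel}
Let $\Phi\ge1$, $L_0>0$ and $s_0,\theta_0,y_0\in\R$. Let $\cF$ be an admissible family such that each $N\in\cF$ satisfies
\begin{equation*}
2\Phi\ell\le L_N\le L_0,\qquad|\theta_N-\theta_0|\le\frac{\Phi W}{L_N},
\end{equation*}
and meets the set $\{|y-y_0|\le L_0,\ |x-s_0-\theta_0y|\le\Phi W\}$. Then
\begin{equation*}
\sum_{N\in\cF}|N|\lesssim\Phi^2WL_0.
\end{equation*}
\end{lemma}

\begin{proof}
Consider the cores
\begin{equation*}
\widehat N=\Big\{z\ :\ |y_z-y_N|\le\frac{L_N}{4\Phi},\ |d_N(z)|\le\frac W4\Big\},\qquad|\widehat N|=\frac{|N|}{16\Phi}.
\end{equation*}
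We claim that they are pairwise disjoint. Suppose that $z\in\widehat N\cap\widehat{N'}$, where $N\ne N'$ and $L_N\le L_{N'}$. Then $|\theta_N-\theta_{N'}|\le2\Phi W/L_N\le W/\ell$ and $|y_N-y_{N'}|\le L_{N'}$. Moreover,
\begin{equation*}
|d_{N'}(p_N)|\le|d_{N'}(z)|+|d_N(z)|+|\theta_N-\theta_{N'}|\,|y_z-y_N|\le\frac W4+\frac W4+\frac W2=W.
\end{equation*}
Thus $p_N\in N'$, contrary to Lemma \ref{lem:empty} (b).

All members of $\cF$ lie in $\{|y-y_0|\le3L_0,\ |x-s_0-\theta_0y|\le5\Phi W\}$, a set of area $60\Phi WL_0$. Summing the areas of the cores gives the lemma.
\end{proof}

\section{Main Lemma}\label{sec:main}

Let $A\ge1$, $\lambda\in(0,1]$ and $u=An^{-1/2}$. We say that a needle $N$ is \emph{$(A,\lambda)$-dense} if
\begin{equation}\label{eq:dense}
\#\big\{z\in P\ :\ |y_z-y_N|\le L_N/4,\ |d_N(z)|\le u\big\}\ge\lambda nuL_N.
\end{equation}
This is a condition at the coarse width $u$, which is in general much larger than $W$.

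\begin{lemma}\label{lem:main}
Let $D\ge3$ be an integer. Let $\cN$ be an admissible family of $(A,\lambda)$-dense needles whose lengths lie in $[16D\ell,1]$ and take at most $m$ distinct values. Then
\begin{equation}\label{eq:main}
\sum_{N\in\cN}|N|\lesssim\bigg(\exp\Big(\frac{CD}{\lambda\varepsilon}\Big)+\frac{mA^2}{\lambda^2\varepsilon^3D}\bigg)\ell^2n.
\end{equation}
\end{lemma}

\begin{remark}
The first term in \eqref{eq:main} does not depend on $m$, and the coefficient of $m$ in the second one can be made as small as we like by increasing $D$.
\end{remark}

We will apply the lemma in the following form.

\begin{cor}\label{cor:scales}
Let $\kappa\in(0,1]$. Suppose that for $m$ dyadic values of $a\in[\ell,\varepsilon/32]$ there is a family $\cT_a$ of at least $\kappa a\ell^2n^2$ sets, each equal to $\tau_N$ for some $(A,\lambda)$-dense needle $N$ of length $L_a$. Then
\begin{equation*}
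m\le\exp\Big(\frac{CA^2}{\kappa\lambda^3\varepsilon^6}\Big).
\end{equation*}
\end{cor}

\begin{proof}
Let $D=\lceil C_1A^2\kappa^{-1}\lambda^{-2}\varepsilon^{-5}\rceil$ with $C_1$ large. Discard the $O(\log D)$ values $a>\varepsilon/(256D)$, and let $m'$ be the number of values left. They all satisfy $16D\ell\le L_a\le1$.

To each $\tau\in\bigcup_a\cT_a$ assign its needle for the smallest remaining $a$ such that $\tau\in\cT_a$. This gives an admissible family $\cN$. The numbers $L_a$ are distinct terms of a geometric progression with ratio $2$, so the length assigned to $\tau$ is at least $\frac12\sum_{a:\,\tau\in\cT_a}L_a$. Therefore
\begin{equation*}
\sum_{N\in\cN}|N|\ge2W\sum_aL_a\,\#\cT_a\ge\frac{m'\kappa\varepsilon^2}{128}\,\ell^2n.
\end{equation*}
For $C_1$ large enough, the contribution of the second term in \eqref{eq:main} is at most half of this. Hence $m'\lesssim\kappa^{-1}\varepsilon^{-2}\exp(CD/(\lambda\varepsilon))$, and the claim follows.
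\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} using Lemma \ref{lem:main}]
We may ignore the $O(\log(2/\varepsilon))$ values $a>\varepsilon/32$. For each remaining $a$ with $t_k(P;\ell,a)\ge\eta$, at least half of the sum in \eqref{eq:def t} comes either from the $2q$ steep arcs or from the other $2q$ arcs. After discarding at most half of the values of $a$, and exchanging the two coordinates if necessary, we may assume that the first case always occurs.

Fix such an $a$ and a steep arc $I$. The slopes of directions in $I$ differ by at most $2n^{-1/2}$. Let $\theta_I$ be one of them, and tile the plane by parallelograms of slope $\theta_I$, horizontal width $n^{-1/2}$ and height $L_a/4$. Only $O(\sqrt n/L_a)$ tiles meet $[0,1]^2$. Take $A=2$, and call the pair $(p,I)$ \emph{light} if the tile containing $p$ has fewer than $\lambda nuL_a=2\lambda\sqrt nL_a$ points of $P$. For a given $I$ there are $O(\lambda n)$ light pairs. Thus, if $\lambda=c\eta$ with $c$ small, there are at most $\eta qn$ light pairs in total.

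The steep arcs contribute at least $2\eta qn$ to the sum in \eqref{eq:def t}, and each term is at most $1$. It follows that
\begin{equation*}
\sum_{\substack{I\text{ steep}\\(p,I)\text{ not light}}}T_k(p,I;\ell,a)\ge\eta qn\cdot a\ell^2\sqrt n\ge\eta a\ell^2n^2.
\end{equation*}
Each set $\tau$ is counted here at most $k$ times. If $\tau$ is counted for $(p,I)$, then its needle of length $L_a$ centered at $p$ is $(2,\lambda)$-dense, because the parallelogram in \eqref{eq:dense} contains the tile of $p$. Corollary \ref{cor:scales} with $\kappa=\eta/k$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:quadrilaterals}]
We may assume that $\Delta_4(P)>0$. Apply Theorem \ref{thm:main} with $\varepsilon=\min\{1,n\Delta_4(P)/2\}$. By the trivial bound $\varepsilon\approx n\Delta_4(P)$, and we obtain $\log m\lesssim\eta^{-4}(n\Delta_4(P))^{-6}$. This is the first assertion. Under \eqref{eq:nondegenerate} there is a fixed $\eta>0$ for which it applies to $P_n$ with $m\to\infty$ as $n\to\infty$.
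\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:homogeneous} using Lemma \ref{lem:main}]
After ignoring $O(\log(2M/(\eta\varepsilon)))$ values of $a$, we may assume that
\begin{equation}\label{eq:range}
L_a\ge64M\ell\qquad\text{and}\qquad\ell\le c_1\eta\varepsilon a^2,
\end{equation}
where $c_1$ is a small constant. As before, we may also assume that at least half of the thin sets have steep directions. Fix $a$, and choose a needle of length $L=L_a$ for each of these sets.

By \eqref{eq:upper density}, there are $O(L/\Delta)$ points of $P$ within distance $2L$ of the boundary of the square. By Lemma \ref{lem:empty} (b), each of them is the center of $O(\ell/W)$ of our needles. So the number of needles with such centers is
\begin{equation*}
O\Big(\frac{L\ell}{\Delta W}\Big)=O\Big(\frac{\ell^3n^2}{\varepsilon a}\Big),
\end{equation*}
which is at most $\eta a\ell^2n^2/4$ by \eqref{eq:range}.

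Take $A=4M$. For each of the other needles, the parallelogram in \eqref{eq:dense} lies in $[0,1]^2$. It contains at least $cuLn/M^2$ disjoint closed axis-parallel squares of side $Mn^{-1/2}$. Hence the needle is $(4M,cM^{-2})$-dense, and we conclude by Corollary \ref{cor:scales} with $\kappa=\eta/4$.
\end{proof}

It remains to prove Lemma \ref{lem:main}. Fix $A,\lambda,D$ and $\cN$ as in its statement, and set
\begin{equation*}
\sigma=\frac{\lambda\varepsilon}{384}.
\end{equation*}
The \emph{columns} of a needle $N$ are the sets
\begin{equation*}
\{z\ :\ |y_z-y_N|\le L_N/2,\ |d_N(z)-bW|\le W/2\},\qquad b\in\mathbb Z,\ |b|\le D.
\end{equation*}
We divide $\cN$ into two families:
\begin{itemize}
\item $\Wall$ consists of those $N$ for which some column contains at least $\sigma L_N/\ell$ points of $P$;
\item $\LD=\cN\setminus\Wall$.
\end{itemize}

\section{Small area of needles from \texorpdfstring{$\LD$}{LD}}\label{sec:LD}

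For an interval $J\subset\R$ let $P_J=\{z\in P:y_z\in J\}$. For $w>0$ put
\begin{equation*}
f_{J,w}(s,\theta)=\frac1{2w}\,\#\{z\in P_J\ :\ |x_z-s-\theta y_z|\le w\}.
\end{equation*}

\begin{lemma}\label{lem:variance}
If $0<w\le v$ and $v^2\ge\Delta$, then
\begin{equation*}
\int_{-2}^2\int_\R|f_{J,w}-f_{J,v}|^2\,ds\,d\theta\lesssim\frac{v^2}{\Delta}\cdot\frac{\#P_J}{w}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $g=\frac1{2w}\mathbf 1_{[-w,w]}-\frac1{2v}\mathbf 1_{[-v,v]}$ and $\Gamma=g*g$. The function $\Gamma$ is even, has integral zero, and is supported in $[-2v,2v]$. Also, $\|\Gamma\|_1\le4$ and $\|\Gamma\|_\infty\lesssim1/w$. Fix a smooth $\psi\ge0$ supported in $[-3,3]$, with $\psi\ge1$ on $[-2,2]$. Expanding the square, we bound the integral by $\sum_{z,z'\in P_J}Q(z-z')$, where
\begin{equation*}
Q(X,Y)=\int\psi(\theta)\,\Gamma(X-\theta Y)\,d\theta.
\end{equation*}

We always have $|Q|\lesssim1/w$. Suppose that $r=|(X,Y)|>10v$ and $Q(X,Y)\ne0$. Then $|X|\le3|Y|+2v$, and so $|Y|\ge r/5$. Since $\Gamma$ is orthogonal to affine functions, Taylor's formula gives
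\begin{equation*}
|Q(X,Y)|=\frac1{|Y|}\bigg|\int\psi\Big(\frac{X-t}{Y}\Big)\Gamma(t)\,dt\bigg|\lesssim\frac{v^2}{r^3}.
\end{equation*}
By \eqref{eq:upper density}, a disc of radius $r\ge v$ contains $O(r^2/\Delta)$ points of $P$. Summing over dyadic annuli, for each fixed $z$ we get
\begin{equation*}
\sum_{z'\in P}|Q(z-z')|\lesssim\frac{v^2}{\Delta w}+\frac v\Delta\lesssim\frac{v^2}{\Delta w}.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:LD}
For each $L$, the family $\LD_L=\{N\in\LD:L_N=L\}$ satisfies
\begin{equation*}
\sum_{N\in\LD_L}|N|\lesssim\frac{A^2}{\lambda^2\varepsilon^3D}\,\ell^2n.
\end{equation*}
\end{lemma}

\begin{proof}
Put $w=DW/2$, and recall that $u=An^{-1/2}\ge16W$. If $w\ge u$, then the parallelogram in \eqref{eq:dense} is covered by at most $3u/W$ columns. One of them contains at least $\lambda nLW/3=\lambda\varepsilon L/(48\ell)$ points of $P$, so $\LD$ is empty. From now on we assume that $w<u$.

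Let $J_i=[(i-1)L/4,(i+2)L/4]$ for $i\in\mathbb Z$. These intervals have bounded overlap. Given $N\in\LD_L$, let $i=i(N)$ be determined by $iL/4\le y_N<(i+1)L/4$. Then
\begin{equation*}
[y_N-L/4,\,y_N+L/4]\subset J_i\subset[y_N-L/2,\,y_N+L/2].
\end{equation*}
Consider the set of lines
\begin{equation*}
\Omega_N=\{(s,\theta)\ :\ |s+\theta y_N-x_N|\le w/2,\ |\theta-\theta_N|\le w/L\}.
\end{equation*}
It has measure $2w^2/L$, and it is contained in $\R\times[-2,2]$ because $w\le L$. At heights in $J_i$, each line from $\Omega_N$ stays within horizontal distance $w$ of the axis of $N$.

Let $(s,\theta)\in\Omega_N$. The points counted by $f_{J_i,w}(s,\theta)$ lie in the $2D+1\le3D$ columns of $N$. Since $N\in\LD$,
\begin{equation*}
f_{J_i,w}(s,\theta)\le\frac{3D\sigma L}{2w\ell}=\frac{48\sigma L}{\Delta}=\frac{\lambda nL}{8}.
\end{equation*}
On the other hand, \eqref{eq:dense} gives $f_{J_i,2u}(s,\theta)\ge\lambda nL/4$.

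Next, fix $i$ and $(s,\theta)$. Lemma \ref{lem:parallel}, applied with $\Phi=D$, $L_0=L$ and $y_0=iL/4$, shows that only $O(D^2)$ needles $N\in\LD_L$ satisfy both $i(N)=i$ and $(s,\theta)\in\Omega_N$. Using Lemma \ref{lem:variance} with $v=2u$, we obtain
\begin{equation*}
\#\LD_L\cdot\frac{w^2}{L}\,(\lambda nL)^2\lesssim D^2\sum_i\int_{-2}^2\int_\R|f_{J_i,w}-f_{J_i,2u}|^2\,ds\,d\theta\lesssim\frac{D^2A^2n}{\varepsilon w}.
\end{equation*}
Consequently,
\begin{equation*}
4WL\cdot\#\LD_L\lesssim\frac{A^2}{\lambda^2\varepsilon nDW^2}\approx\frac{A^2}{\lambda^2\varepsilon^3D}\,\ell^2n.\qedhere
\end{equation*}
\end{proof}

\section{Construction of the good parts}\label{sec:good}

We say that needles $N,N'$ are \emph{$\Phi$-parallel} if
\begin{equation*}
|\theta_N-\theta_{N'}|\le\frac{\Phi W}{\min\{L_N,L_{N'}\}}.
\end{equation*}
For $\theta\ne\theta'$ we record the dyadic size of the angle by
\begin{equation*}
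j(\theta,\theta')=\Big\lfloor\log_2\frac{W}{4k\ell\,|\theta-\theta'|}\Big\rfloor,
\end{equation*}
and we set $K=\lceil512k^2D/\sigma\rceil$. The next lemma uses the familiar fact that the locations and scales at which a set is porous satisfy a Carleson packing condition, compare \cite{DS}. We include the short one-dimensional argument.

\begin{lemma}\label{lem:good}
For each $N\in\Wall$ there is a Borel set
\begin{equation*}
G(N)\subset N\cap\{|y-y_N|\le L_N/2\}\qquad\text{with}\qquad|G(N)|\ge\frac{\sigma}{8k}|N|,
\end{equation*}
and for each $z\in G(N)$ a set $X(N,z)$ of at most $K$ integers, with the following property. Suppose that a needle $N'$ is not $4D$-parallel to $N$, and that
\begin{equation*}
z\in N',\qquad|y_z-y_{N'}|\le L_{N'}/2,\qquad|\theta_N-\theta_{N'}|\le\frac{W}{8k\ell}.
\end{equation*}
Then $j(\theta_N,\theta_{N'})\in X(N,z)$.
\end{lemma}

\begin{proof}
We use the coordinates $(d_N(z)/W,\,(y_z-y_N)/\ell)$ and put $\Lambda=L_N/\ell$. Then $N=[-1,1]\times[-\Lambda,\Lambda]$, and for some $|b|\le D$ the column
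\begin{equation*}
[b-\tfrac12,b+\tfrac12]\times[-\Lambda/2,\Lambda/2]
\end{equation*}
contains at least $\sigma\Lambda$ points of $P$. Let $Y$ be the set of their heights, and let
\begin{equation*}
S=(Y+[-1,1])\cap[-\Lambda/2,\Lambda/2].
\end{equation*}
Divide $[-\Lambda/2,\Lambda/2]$ into intervals of equal length between $1/2$ and $1$. The part of the column over one of them has area at most $W\ell<\Delta$ in the original coordinates, so it contains at most $k$ points of $P$. Thus at least $\sigma\Lambda/k$ of the intervals meet $Y$. These intervals are contained in $S$, and so $|S|\ge\sigma\Lambda/(2k)$.

The components of $[-\Lambda,\Lambda]\setminus S$ will be called gaps. For $h\in S$, let $X(h)$ be the set of $j\in\mathbb Z$ such that some gap of length at least $2^j$ is at distance at most $16kD\,2^j$ from $h$. For a given gap $U$ and a given $j$, the points outside $U$ within this distance of $U$ form a set of measure at most $32kD\,2^j$. Hence
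\begin{equation*}
\int_S\#X(h)\,dh\le\sum_U\ \sum_{j:\,2^j\le|U|}32kD\,2^j\le64kD\sum_U|U|\le128kD\Lambda.
\end{equation*}
By Chebyshev's inequality, the set $H=\{h\in S:\#X(h)\le K\}$ has measure at least $\sigma\Lambda/(4k)$. We define $G(N)=[-1,1]\times H$, and $X(N,z)=X(h)$ for $z$ of height $h$. Then $|G(N)|/|N|\ge\sigma/(8k)$.

Now let $z$ and $N'$ be as in the statement. Let $h$ be the height of $z$, and put $\Lambda'=L_{N'}/\ell$ and $\varphi=(\theta_{N'}-\theta_N)\ell/W$. Our assumptions say that
\begin{equation*}
\frac{4D}{\min\{\Lambda,\Lambda'\}}<|\varphi|\le\frac1{8k}.
\end{equation*}
The axis of $N'$ is a line $x=x_1+\varphi(y-h)$ with $|x_1|\le2$. The interval
\begin{equation*}
I_0=\{y\ :\ |x_1+\varphi(y-h)-b|\le1/2\}
\end{equation*}
has length $1/|\varphi|$, and every $y\in I_0$ satisfies
\begin{equation}\label{eq:I0}
|y-h|\le\frac{2D}{|\varphi|}<\frac12\min\{\Lambda,\Lambda'\}.
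\end{equation}
So $I_0$ lies within the range of heights of both $N$ and $N'$. By the definition of $I_0$, the part of the column at heights in $I_0$ is contained in $N'$. Lemma \ref{lem:empty} (a) now gives $\#(Y\cap I_0)\le k$.

Therefore $I_0$ has an open subinterval of length at least $1/(2k|\varphi|)$ which misses $Y$. Shortening it by $1$ at each end, we get an open interval disjoint from $S$, of length at least
\begin{equation*}
\frac1{2k|\varphi|}-2\ge\frac1{4k|\varphi|}.
\end{equation*}
For $j=j(\theta_N,\theta_{N'})$ we have $1/(8k|\varphi|)<2^j\le1/(4k|\varphi|)$. Thus this interval lies in a gap of length at least $2^j$, and by \eqref{eq:I0} its distance from $h$ is at most $16kD\,2^j$. That is, $j\in X(h)$.
\end{proof}

We will also need to know that a set of slopes with few dyadic angles is small.

\begin{lemma}\label{lem:angles}
Let $r\ge0$ be an integer and let $\Theta\subset\R$ be finite. Suppose that for each $\theta\in\Theta$ the function $j(\theta,\cdot)$ takes at most $r$ values on $\Theta\setminus\{\theta\}$. Then $\#\Theta\le4^r$.
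\end{lemma}

\begin{proof}
We use induction on $r$, the case $r=0$ being clear. Let $\delta=\diam\Theta>0$, and cover $\Theta$ by four intervals of length $\delta/4$. Each $\theta\in\Theta$ is at distance at least $\delta/2$ from some $\theta^*\in\Theta$. If $\theta'\ne\theta$ lies in the same interval as $\theta$, then $j(\theta,\theta')>j(\theta,\theta^*)$. So the part of $\Theta$ in each interval satisfies the hypothesis with $r-1$ in place of $r$.
\end{proof}

\section{Packing of needles from \texorpdfstring{$\Wall$}{Wall}}\label{sec:wall}

\begin{lemma}\label{lem:wall}
We have
\begin{equation*}
\sum_{N\in\Wall}|N|\lesssim\exp\Big(\frac{CD}{\lambda\varepsilon}\Big)\,\ell^2n.
\end{equation*}
\end{lemma}

\begin{proof}
Divide $[-1,1]$ into $O(\ell/W)$ intervals of length at most $W/(8k\ell)$. Let $\cF$ be the family of needles from $\Wall$ with slopes in one of these intervals, and set
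\begin{equation*}
\Sigma=\sum_{N\in\cF}|N|,\qquad\cF(z)=\{N\in\cF\ :\ z\in G(N)\}.
\end{equation*}

Fix $z$. We divide $\cF(z)$ into groups as follows. Choose a longest needle that has not been used yet and call it a leader. Its group consists of all unused needles of $\cF(z)$ which are $4D$-parallel to it, including the leader itself. Repeat until no needle is left. Since a leader is longest in its group, any two needles in the same group are $8D$-parallel.

No two leaders are $4D$-parallel, and in particular their slopes are distinct. Lemma \ref{lem:good} applies to every ordered pair of distinct leaders. So their slopes satisfy the hypothesis of Lemma \ref{lem:angles} with $r=K$, and there are at most $4^K$ groups. By the Cauchy--Schwarz inequality,
\begin{equation*}(\#\cF(z))^2\le4^K\,\#\big\{(N,N')\in\cF(z)^2\ :\ N\text{ and }N'\text{ are $8D$-parallel}\big\}.
\end{equation*}

For $N'\in\cF$, let $\cF_{N'}$ consist of those $N\in\cF$ which meet $N'$, are $8D$-parallel to it, and satisfy $L_N\le L_{N'}$. All lengths are at least $16D\ell$, so we may apply Lemma \ref{lem:parallel} to $\cF_{N'}$ with $\Phi=8D$, $L_0=L_{N'}$, $y_0=y_{N'}$ and the axis of $N'$. Integrating the previous inequality, we get
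\begin{equation*}
\int(\#\cF(z))^2\,dz\le2\cdot4^K\sum_{N'\in\cF}\ \sum_{N\in\cF_{N'}}|N|\lesssim4^KD^2\,\Sigma.
\end{equation*}
All our needles lie in $[-2,3]^2$. By Lemma \ref{lem:good} and the Cauchy--Schwarz inequality,
\begin{equation*}
\Big(\frac{\sigma\Sigma}{8k}\Big)^2\le\bigg(\int\#\cF(z)\,dz\bigg)^2\lesssim\int(\#\cF(z))^2\,dz\lesssim4^KD^2\,\Sigma.
\end{equation*}
Hence $\Sigma\lesssim4^KD^2\sigma^{-2}$. Summing over the $O(\ell/W)=O(\ell^2n/\varepsilon)$ intervals of slopes, and recalling that $K\approx D/(\lambda\varepsilon)$, we obtain the lemma.
\end{proof}

Adding the estimate of Lemma \ref{lem:wall} to the estimates of Lemma \ref{lem:LD} for the at most $m$ lengths occurring in $\cN$ gives \eqref{eq:main}. This completes the proof of Lemma \ref{lem:main}.

\end{document}
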